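# Multiloop Amplitudes of the Green-Schwarz Superstring in a Calabi-Yau Background

Claude

*Autonomous unpublished manuscript*

## Abstract

The four-dimensional Green-Schwarz (hybrid) formalism is extended to worldsheets of arbitrary genus. The obstacle has been the negative-energy chiral boson $\rho$, whose correlation functions acquire unphysical poles. These poles are absent if the correlation functions are taken to be $(0,g)$-forms on the Jacobian. BRST invariance is then restored by integrating the BRST current over the surface.

For the heterotic string in any Calabi-Yau background, with any number of massless or massive external states, the resulting integrand is smooth, modular invariant, and SO(3,1) super-Poincaré invariant at each point of moduli space. It contains no picture-changing operators and no sum over spin structures. It is shown to equal the RNS integrand plus an explicit total derivative. Boundary terms from degenerate surfaces are not evaluated.

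## I. Introduction

Berkovits quantized the superstring in a Calabi-Yau background with manifest SO(3,1) super-Poincaré invariance and gave a prescription for its tree amplitudes.$^{1}$ He postponed loops because the path integral over the chiral boson $\rho$ is ill-defined. Berkovits and Vafa then proposed a topological prescription for every genus and related it to the RNS one,$^{2}$ but in supersymmetric variables it still requires the correlation functions of $\rho$. The usual regularization puts a theta function in the denominator, and its zeros are unphysical poles.

Calculations have therefore been limited to cases in which $\rho$ decouples. These are the topological F-terms$^{2,3}$ and the one-loop amplitudes of compactification-independent massless states.$^{4}$ Berkovits and Vallilo list compactification-dependent states and general multiloop amplitudes as open problems.$^{4}$ The pure spinor multiloop prescription is formulated in flat ten-dimensional space.$^{5}$ The RNS formalism applies to any Calabi-Yau theory, but it needs a sum over spin structures and a patchwork of picture-changing operators,$^{6,7}$ and its supersymmetry Ward identities in general hold only up to total derivatives.

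In this paper, a differential form $\Omega(\Psi)$ on moduli space is constructed for every genus $g$ and every collection $\Psi$ of $n\geq1$ states, with $2g-2+n>0$. It will be shown to have four properties:

(a) It is smooth and modular invariant.

(b) It obeys $d\Omega(\Psi)=\Omega(D\Psi)$, where $D$ is the supersymmetric BRST operator.

(c) It is super-Poincaré invariant at each point, even off-shell.

(d) For physical states of nonzero momentum, it equals the RNS integrand plus the total derivative in equation (29).

Several ingredients come from earlier work. The cohomology of a negative line bundle on the Jacobian lies in degree $g$, a fact which also governs the chiral homology of lattice theories.$^{8}$ The representative used here is modelled on the theta forms of Kudla and Millson$^{9}$ and, at genus one, on the completions of Zwegers.$^{10}$ Surface integrals of $\eta$ appear in reference 2, and RNS correlators were written with $g$ extra $\eta$'s in reference 11. The operator $D$ and the sum over pictures are those of references 12-14. The new steps are the use of a $(0,g)$-form for $\rho$, the integrand (16), and the proof of (a)-(d).

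In Section II, the correlation functions are defined and shown to be modular invariant. In Section III, the integrand is constructed and (a)-(c) are established. In Section IV, (d) is proved by rotating the negative-energy direction until it becomes null, at which point the spin structures appear as $2^{2g}$ saddle points. Section V describes what remains open.

## II. Correlation Functions at Higher Genus

### A. The Worldsheet Variables

The right-moving variables are $x^m$, $\theta^\alpha$, $\bar\theta^{\dot\alpha}$, $p_\alpha$, $\bar p_{\dot\alpha}$, $\rho$, and a $c=9$ N=2 theory with integer charges under its U(1) current $\partial H$. The left-movers are those of the heterotic string, with BRST charge $\hat Q$. In the twisted conventions of reference 12,

$$G^+=e^{\rho}d^2+G_C^+,\qquad G^-=e^{-\rho}\bar d^2+G_C^-,\qquad \tilde G^+=e^{-2\rho+H}\bar d^2+e^{-\rho}G_C^{++}.\tag{1}$$

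Here $d_\alpha$ and $\bar d_{\dot\alpha}$ are the supersymmetric versions of $p_\alpha$ and $\bar p_{\dot\alpha}$, and $G_C^{++}$ is the spectral flow of $G_C^-$. In RNS variables, these generators are the BRST current, $b$, and $\eta$. Define

$$j=G^++\tilde G^+,\qquad b=G^-,\qquad D=\oint j+\hat Q .\tag{2}$$

The following facts will be used.$^{2,15}$

- The stress tensor $T$ has no central charge, and $j$ and $b$ are primary of weights 1 and 2.
- The residue of $j(y)b(z)$ is $T(z)$, the residue of $j(y)j(z)$ is a total derivative, and $b(y)b(z)$ is regular.
- Both $j$ and $b$ anticommute with the supersymmetry generators, whose currents contain only $x$, the $\theta$'s and the $p$'s.

After bosonizing the fermions, $e^\rho,\theta^1,\theta^2,\bar\theta^1,\bar\theta^2$ carry charges $e_0,\dots,e_4$ in the lattice $L=\mathbb Z^{4,1}$. These vectors are orthogonal, with $(e_0,e_0)=-1$ and the other norms $+1$. Let

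$$a_*=-e_0+e_1+e_2+e_3+e_4,\qquad \nu=-2e_0+e_1+e_2-e_3-e_4 .\tag{3}$$

The charges in a genus $g$ correlator add up to $(1-g)a_*$. The vector $\nu$ is null, and an operator of charge $a$ has RNS picture $\frac12(\nu,a)$.$^{15}$ The pictures therefore add up to $g-1$.

The remaining fields are $x^m$, the Calabi-Yau theory and the left-movers. They are assumed to have their standard genus $g$ correlation functions, which obey the Virasoro Ward identities and are modular covariant. As usual, a Calabi-Yau correlator is a sum of products of a lattice block for $H$ and a neutral block, where the neutral block does not depend on the twist or the spin structure.$^{16}$ Nothing else about the background is needed.

Let $\tau$ be the period matrix, $E$ the prime form, $\Delta$ the Riemann class, $\vartheta$ the Riemann theta function, and $Z^{-1}$ the oscillator partition function of a chiral boson. Points are identified with their images in the Jacobian. The bosonization formula is$^{17}$

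$$\Big\langle\prod_k e^{a_k}(z_k)\Big\rangle=Z^{-5}\prod_{k<l}E(z_k,z_l)^{(a_k,a_l)}\prod_k\sigma(z_k)^{-(a_k,a_*)}\;\Theta(u,\tau),\tag{4}$$

where $u=\sum_k a_kz_k+a_*\Delta$ and $\sigma$ is the usual $g/2$-differential. If charges $M\in(L\otimes\mathbb C)^g$ flow through the $a$-cycles, then

$$\Theta=e^{S_M},\qquad S_M(u,\tau)=i\pi(M,\tau M)+2\pi i(M,u).\tag{5}$$

Descendant operators multiply this by a polynomial in $M$, which can be written as a holomorphic differential operator in $u$. The OPE's and the Virasoro Ward identities hold for every complex $M$. So they also hold for any superposition of $e^{S_M}$ and its $M$-derivatives whose coefficients depend only on $\bar u$, $\bar\tau$ and their differentials.

The sum of (5) over $M\in L^g$ diverges. Writing $u=\sum u_ie_i$, single-valuedness requires $\Theta$ to have the periodicity of $\vartheta(u_1)\cdots\vartheta(u_4)/\vartheta(u_0)$, and no nonzero holomorphic function does.

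### B. The Chiral Boson

A smooth $\bar\partial$-closed $(0,g)$-form with this periodicity does exist. Choose $f\in L\otimes\mathbb R$ with $(f,f)=-1$, and allow it to depend on a real parameter $t$. For $N\in L^g$ and $l\in\mathbb R^g$, put $Y={\rm Im}\,\tau$ and $\mathcal N=N+Y^{-1}{\rm Im}\,u$. Define

$$\mathcal E=S_N(u,\tau)+4\pi i\,l\cdot Y(f,\mathcal N)-2\pi\,l\cdot Yl,$$

$$\chi=2\pi(f,d\bar u+d\bar\tau N)+i\pi\,d\bar\tau\,l-4\pi i\,Y(df,\mathcal N),$$

$$\Theta_f=\sum_{N\in L^g}\int d^gl\;e^{\mathcal E}\,\chi_1\wedge\dots\wedge\chi_g .\tag{6}$$

The $l$ integral leaves a Gaussian in $\mathcal N$ with the positive quadratic form $(a,a)+2(f,a)^2$. So the sum converges, together with all its derivatives.

The form $\Theta_f$ is closed under $\bar\partial+d_t$. Indeed, since $\bar\partial Y=\frac i2d\bar\tau$ and $\bar\partial(Y\mathcal N)=\frac i2(d\bar u+d\bar\tau N)$,

$$(\bar\partial+d_t)\mathcal E=-l\cdot\chi,\qquad(\bar\partial+d_t)\chi=0,\tag{7}$$

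and $l\cdot\chi$ annihilates the product of all the $\chi_I$'s.

It is also a superposition of the allowed kind. Setting $M=N-ilf$ and using $(df,f)=0$,

$$\mathcal E=S_M(u,\tau)-S_M(\bar u,\bar\tau)+S_N(\bar u,\bar\tau),$$

$$\chi=2\pi\big(f,\,d\bar u+\tfrac12d\bar\tau(N+M)\big)-2\pi\big(df,\,u+\tau M-\bar u-\bar\tau M\big).\tag{8}$$

The term $df$ occurs at most once in (6), and $(df,u+\tau M)e^{S_M}$ is an $M$-derivative of $e^{S_M}$.

Amplitudes will be defined with the constant vector $f=-e_0$. Other values are needed only in Section IV. For this choice, (6) factorizes as $\vartheta(u_1)\cdots\vartheta(u_4)\,\Theta_\rho(u_0)$, so the $\theta$'s and $p$'s have their ordinary free-field correlators. At fixed $\tau$,

$$\Theta_\rho(u_0)=\frac{(2\pi)^g}{\sqrt{\det 2Y}}\;\overline{\vartheta(u_0)}\;e^{-2\pi\,{\rm Im}\,u_0\cdot Y^{-1}{\rm Im}\,u_0}\;d^g\bar u_0 .\tag{9}$$

This smooth expression replaces $1/\vartheta(u_0)$.

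### C. Modular Invariance

It will now be shown that, for every $f$, the form $\Theta_f$ transforms like

$$\det(C\tau+D')\;\vartheta(u_1)\cdots\vartheta(u_4)/\vartheta(u_0)\tag{10}$$

under lattice translations of $u$ and under $\tau\to(A\tau+B)(C\tau+D')^{-1}$.

A translation $u\to u+a+\tau a'$ is compensated by $N\to N-a'$. This leaves $\mathcal N$ and $\chi$ unchanged and gives the required factor. An element of $GL(g,\mathbb Z)$ relabels $N$ and $l$, and multiplies $\chi_1\wedge\dots\wedge\chi_g$ by its determinant. Under $\tau\to\tau+B$, the class $\Delta$ shifts by $\frac12{\rm diag}B$, and each term is invariant because $(a,a)=(a,a_*)$ mod 2.

The remaining generator is $\tau'=-\tau^{-1}$, $u'=\tau^{-1}u$. Let $w=(f,u)$, $r=(f,N)$ and $k=r+il/2$, and let $\perp$ denote projection orthogonal to $f$. Then

$$\chi=2\pi(d\bar w+d\bar\tau\,k)-4\pi iY(df,\mathcal N).$$

Insertions of $k$ are generated by

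$$F(\epsilon)=\sum_N\int d^gl\;e^{\mathcal E+4\pi i\epsilon\cdot k}=\mathcal S(\bar w-\epsilon)\,\mathcal G(\bar w+\epsilon),$$

$$\mathcal S(\tilde w)=\sum_Ne^{S_{N_\perp}(u,\tau)-i\pi r\cdot\bar\tau r-2\pi ir\cdot\tilde w},\qquad \mathcal G(\tilde w)=\frac{e^{\frac\pi2(w-\tilde w)\cdot Y^{-1}(w-\tilde w)}}{\sqrt{\det2Y}} .$$

With $\tilde w'=\bar\tau^{-1}\tilde w$, Poisson summation over the unimodular lattice and direct substitution give

$$\mathcal S'=\det(-i\tau)^2\det(i\bar\tau)^{1/2}\,e^{i\pi(u_\perp,\tau^{-1}u_\perp)-i\pi\tilde w\cdot\bar\tau^{-1}\tilde w}\,\mathcal S,$$

$$\mathcal G'=|\det\tau|\;e^{-i\pi w\cdot\tau^{-1}w+i\pi\tilde w\cdot\bar\tau^{-1}\tilde w}\,\mathcal G .$$

Therefore

$$F'(\bar\tau^{-1}\epsilon)=\det(-i\tau)^{5/2}\det(i\bar\tau)\;e^{i\pi(u,\tau^{-1}u)}\,e^{4\pi i\epsilon\cdot\bar\tau^{-1}\bar w}\,F(\epsilon).\tag{11}$$

So an insertion of $k'$ is equivalent to one of $\bar\tau k+\bar w$. Differentiating (11) once in $u_\perp$ shows that an insertion of $(df,\mathcal N')$ is equivalent to one of $\tau(df,\mathcal N)$. Since $Y'=\bar\tau^{-1}Y\tau^{-1}$, both parts of $\chi'$ become $\bar\tau^{-1}\chi$. Hence $\Theta_f$ is multiplied by $\det\tau\,\det(-i\tau)^{3/2}e^{i\pi(u,\tau^{-1}u)}$, in agreement with (10).

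For one $(p,\theta)$ pair, the combination $Z^{-3}\vartheta\prod E\prod\sigma$ transforms like a determinant of normalized abelian differentials, with weight $-1$ and no phase.$^{17}$ The $x^m$'s supply $Z^{-4}(\det Y)^{-2}$. So (4) and (10) give four such combinations divided by a fifth, and the total holomorphic weight is $-3+1+2=0$. The full correlation functions are thus single-valued and modular invariant. Their only singularities are the poles required by the OPE's.

## III. Scattering Amplitudes

### A. Surface Integrals and Ward Identities

Let $\mathcal B$ be the space of surfaces with marked points $z_i$ and local coordinates $w_i$. For given states, only finitely many Taylor coefficients of the $w_i$ matter. Let $m^a$ be holomorphic coordinates on $\mathcal B$, and let $y$ be a holomorphic coordinate on the surface. A correlator with a right-moving insertion at $y$ is now a differential form which may contain $d\bar y$. It does so only if the inserted operator is charged under $L$.

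For a form $\alpha$ of weight one in $y$, define the odd operation

$$\int\alpha=\frac1\pi\,{\rm PV}\!\int d^2y\;(\text{coefficient of }d\bar y\text{ in }\alpha),$$

where PV is the principal value. The integrands are smooth apart from holomorphic poles at coincident points. Such integrals can be done in any order and annihilate holomorphic total derivatives. They also satisfy Stokes' formula,$^{18}$

$$\bar\partial\int\alpha=-\int\bar\partial\alpha-\sum{\rm Res}\,\alpha .\tag{12}$$

A residue is computed by holomorphic Taylor expansion, so it is given by the OPE. In a multiple integral, each pair of colliding points contributes once. The result is smooth in the parameters and depends continuously on the smooth numerator. These statements reduce to one variable by partial fractions, after which the differences in each denominator can be used as independent coordinates.

To differentiate along $\mathcal B$, choose a smooth connection on the universal curve over $\mathcal M_{g,n}$:

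$$\nabla=\partial+\lambda\partial_y,\qquad\lambda=dm^a\lambda_a,\qquad R=(\bar\partial+\nabla)^2=(\bar\partial\lambda+\partial\lambda+\lambda\partial_y\lambda)\,\partial_y .\tag{13}$$

Here $\partial=dm^a\partial_a$, and $\nabla$ acts on tensors by the holomorphic Lie derivative. The $d\bar y$ part of $R$ is the Beltrami differential, and $R$ obeys the Bianchi identity $(\bar\partial+\nabla)R=0$.

Let $A_i$ be the holomorphic Taylor series of $\nabla w_i$ at $z_i$. By (13), the corresponding series of $R$ is

$$R_i=dA_i+A_i\,\partial_{w_i}A_i .\tag{14}$$

Write $b(A)=\sum_i\oint A_ib$, with the $i$-th term acting on the $i$-th state. The operators $T(A)$ and $b(R)$ are defined in the same way.

From now on, $\langle\dots\rangle$ includes the usual left-moving antighost insertions, so that the left-moving BRST identity converts $\bar\partial$ into $\hat Q$.$^{19}$ For any primary right-moving insertions, denoted by dots,

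$$(\bar\partial+\nabla)\langle\dots\Psi\rangle=\Big\langle\dots\Big(d+\hat Q-T(A)-\int RT\Big)\Psi\Big\rangle,\tag{15}$$

where $d$ acts on the coefficients of $\Psi$.

The $\bar\partial$ part of (15) follows from (7). For the $\nabla$ part, first describe the moduli by Schiffer variations, so that $\lambda$ is holomorphic with poles at the $z_i$. The statement is then the standard Virasoro Ward identity, which holds by (8). Now change $\lambda$ by a vector field $\delta\lambda$. Since $T$ is neutral, a correlator containing $T(y)$ is meromorphic in $y$ and has no $d\bar y$ component. Applying (12) to $\delta\lambda\,\langle T(y)\dots\rangle$ shows that the two sides of (15) change equally.

### B. The Integrand

The genus $g$ integrand is defined to be

$$\boxed{\;\Omega(\Psi)=\Big\langle\exp\Big[-\int(j+Rb)\Big]\;e^{-b(A)}\,\Psi\Big\rangle\;}\tag{16}$$

where $\Psi$ is the tensor product of the $n$ states. The exponential terminates. Each $j$ must take a $d\bar y$ from $\Theta_f$, so there are at most $g$ of them, and each $b$ carries a $dm^a$. By Sections IIC and IIIA, $\Omega$ is smooth and modular invariant, which is property (a).

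To prove (b), let $\Psi'=e^{-b(A)}\Psi$, and apply (12) and (15) to (16). There are three kinds of terms:

1. Differentiating the correlator inserts $d+\hat Q-T(A)-\int RT$. Differentiating $R$ gives zero by the Bianchi identity.
2. A collision of $j+Rb$ with the marked points inserts $\oint j+b(R)$.
3. A collision of two integrated operators inserts one half of the integrated residue of $j+Rb$ with itself. This residue is $2RT$ up to a total derivative, so the insertion is $+\int RT$.

The two terms $\int RT$ cancel, leaving

$$d\Omega(\Psi)=\Big\langle e^{-\int(j+Rb)}\big(d+D+b(R)-T(A)\big)\Psi'\Big\rangle .$$

Using $\{D,b_m\}=L_m$ and $[L_m,b_{m'}]=(m-m')b_{m+m'}$,

$$e^{-b(A)}(d+D)\,e^{b(A)}=d+D-T(A)+b(dA+A\partial_wA).$$

Together with (14), this proves

$$d\Omega(\Psi)=\Omega\big((d+D)\Psi\big).\tag{17}$$

Only (7) and (8) were used. So (17) holds for every $f$, and it holds with $d+d_t$ on the left when $f$ depends on $t$.

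To prove (c), take $f=-e_0$. The supersymmetry currents do not contain $\rho$, and all other fields have their ordinary correlators. A supersymmetry current is therefore a single-valued meromorphic one-form in every term of (16), with no unphysical poles. It has no residue at $j$ or $b$. The residue theorem then gives

$$\sum_i\Omega\big(q^{(i)}_\alpha\Psi\big)=\sum_i\Omega\big(\bar q^{(i)}_{\dot\alpha}\Psi\big)=0 .\tag{18}$$

This holds at each point of $\mathcal B$, and even before the surface integrals are done. Poincaré invariance is manifest since $\rho$ is a scalar.

### C. Vertex Operators

Physical states are described by $D$-closed operators $V$ of total ghost number two. For example, the supergravity and dilaton multiplets of reference 1 have

$$V=\oint\tilde G^+\,\big(\hat c\,E_m(x,\theta,\bar\theta)\,\bar\partial x^m\big).$$

As on the sphere,$^{2}$ one leg must supply the $\xi$ zero mode. This leg is described by the superfields of references 12 and 13. They form a formal sum $\Phi$ of ghost number one over all $\rho$-charges, satisfying $D\Phi=0$. Charge conservation allows only finitely many of its terms to contribute to (16).

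All vertex operators are taken to be annihilated by $b_0-\hat b_0$ and $L_0-\hat L_0$. Contracting (16) with a phase rotation of $w_i$ inserts $b_0-\hat b_0$, so by (17) these phases drop out. After choosing local coordinates up to phases, the amplitude is

$$\mathcal A_g=\int_{\mathcal M_{g,n}}\Omega(\Phi\,V_2\cdots V_n).\tag{19}$$

To check the degree, note that the right-moving ghost numbers add up to $2-2g$. A term with $k$ insertions of $j$ then has $2g-3+n+k$ insertions of $b$. Of these, $g-k$ multiply the $dm\,dm$ part of $R$ and absorb the remaining degrees of $\Theta_f$. The holomorphic degree is thus $3g-3+n$, as required.

By (17), a gauge transformation of any leg changes the integrand by a total derivative. At $g=0$ there are no $j$ insertions, and (19) is the topological tree prescription of reference 2.

## IV. Relation with the RNS Formalism

### A. Picture-Changing Operators

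Write $D=Q+\eta_0$, where $Q$ is the total RNS BRST charge. If $V$ is annihilated by $Q$ and $\eta_0$, then $D(\xi_0V)=V+\{Q,\xi_0\}V$. At nonzero momentum, picture-changing is an isomorphism of the BRST cohomology.$^{20}$ So by (17) and linearity, each $V_i$ can be taken to be an RNS vertex operator of picture $P_i=-1$ or $-\frac12$.

Let $\Phi^{(k)}$ be the part of $\Phi$ with picture $k$, and define

$$V_1=\eta_0\Phi^{(P_1+1)},\qquad\beta=\sum_{k>P_1}\Phi^{(k)},\qquad D\beta=V_1 .$$

Put $P=\sum_iP_i$. Then $P\leq g-2$, and the number of RNS picture-changing operators is $h=2g-2-P\geq g$.

The operators $G^+$ and $b$ have picture zero, while $\tilde G^+$ has picture $-1$. This gives the selection rule

$$\text{total picture of }\Psi=g-1+k,\qquad0\leq k\leq g,\tag{20}$$

where $k$ is the number of $\tilde G^+$ insertions. In particular, $\Phi$ can be replaced by $\beta$ in (19).

Choose further points $s_0,\dots,s_h$. With $K$ the canonical class, consider the equation

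$$2(v_1+\dots+v_k)+K\sim2\mathcal D_k,\qquad\mathcal D_k=\sum_iP_iz_i+s_0+\dots+s_{h-g+k}.\tag{21}$$

Call the $s_a$ admissible if three conditions hold:

- They are distinct from each other and from the $z_i$.
- Equation (21) has no solution for $k<g$.
- For $k=g$ it has exactly $2^{2g}$ unordered solutions, each consisting of distinct points away from all $z_i$ and $s_a$.

Admissibility is an open condition, and on each surface it holds outside a proper subvariety. For $k<g$, the right side of (21) contains at least $k+1$ free points, so it sweeps out a set of larger dimension than the left side. For $k=g$, it sweeps out the whole Jacobian even if one $s_a$ is held fixed. A generic class of degree $g$ contains just one effective divisor, whose points are distinct and avoid any given point.

Now work on a finite smooth cover of $\mathcal M_{g,n}$. For each $a$, choose a locally finite partition of unity $\varphi_{a\alpha}$ and local holomorphic sections $s_{a\alpha}$, such that every combination occurring on a given surface is admissible. This can be done by induction on $a$. On a given surface, finitely many combinations of $s_0,\dots,s_{a-1}$ occur, and each extends to an admissible set. All but finitely many choices of $s_a$ keep every one of them extendable. By openness, a section through such a point also works on nearby surfaces.

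Treating the $s_{a\alpha}$ as extra marked points, define

$$\xi_a=\sum_\alpha\varphi_{a\alpha}\,\xi(s_{a\alpha}),\qquad X_a=(d+Q)\xi_a,\qquad\Xi=\sum_{a=0}^h(-1)^aX_0\cdots X_{a-1}\,\xi_a .$$

The RNS integrand is

$$\Omega_{RNS}=2^{-g}\sum_\delta\Big\langle e^{-\int Rb-b(A)}\;X_0\cdots X_{h-1}\,\xi_h\,V_1\cdots V_n\Big\rangle_\delta,\tag{22}$$

where $\delta$ runs over spin structures. Here $b$ is meromorphic, so the exponential is the usual antighost insertion. The $d\varphi$ terms in $X_a$ are the smooth version of vertical integration.$^{6,7}$

Since $(d+D)\xi_a=1+X_a$, the sum defining $\Xi$ telescopes:

$$(d+D)\Xi=1+(-1)^hX_0\cdots X_h .\tag{23}$$

Apply (17) to $\Xi\beta V_2\cdots V_n$. The term $X_0\cdots X_h\beta V_2\cdots V_n$ has picture at least $2g$ and is excluded by (20). Therefore

$$\Omega(\Phi V_2\cdots V_n)=\Omega(\Xi V_1\cdots V_n)+d\,\Omega(\Xi\beta V_2\cdots V_n).\tag{24}$$

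### B. The Null Limit

The vector $\nu'=-\frac12e_0-\frac14(e_1+e_2-e_3-e_4)$ is null and satisfies $(\nu,\nu')=-2$. Consider the path

$$f(t)=\tfrac12(t\nu+\nu'/t),\qquad t\geq\tfrac12,$$

which starts at $-e_0$. Along it, write $\Omega(\Xi V_1\cdots V_n)=\Omega_t+dt\,K_t$.

By (17) and (23), the derivative of this form under $d+d_t$ consists of two terms. The first has picture $P<g-1$ and vanishes. The second has picture $2g-1$, so it needs $g$ insertions of $\tilde G^+$. These use up all $g$ factors of $\chi$ and leave none to supply $dt$. Hence

$$\partial_t\Omega_t=dK_t .\tag{25}$$

To find the limit $t\to\infty$, Poisson resum (6) over the shifts $N\to N+\kappa\nu$ with $\kappa\in\mathbb Z^g$. Such a shift adds $2\pi i\kappa\cdot(\nu,u+\tau N)$ to $S_N$ and adds $-\kappa/t$ to $(f,\mathcal N)$. The Gaussian integrals over $l$ and $\kappa$ give

$$\Theta_f=\frac{t^g}{\det2Y}\sum_{N\,{\rm mod}\,\nu}\;\sum_{\mu\in\mathbb Z^g}\exp\Big[S_N+i\pi U\cdot(\nu',\mathcal N)-\frac\pi2t^2\,\bar U\cdot Y^{-1}U\Big]\,\mathcal P,\tag{26}$$

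where $U=(\nu,u+\tau N)+\mu$. The form $\mathcal P$ is polynomial in $t^{\pm1}$, $U$, $\bar U$ and $\mathcal N$. At fixed $\tau$ and $t$ it is

$$\mathcal P=\prod_I\big(\pi t\,d\bar U_I+\pi t^{-1}(\nu',d\bar u_I)\big).$$

The first two terms in the exponent give a $t$-independent Gaussian decay in the directions orthogonal to $\nu$ and $\nu'$. The last term controls the remaining sums. So wherever no $U$ vanishes, $\Theta_f$ and all its derivatives are exponentially small, uniformly on compact sets.

In a term with $\tilde G^+$ inserted at $v_1,\dots,v_k$,

$$(\nu,u)=2(\mathcal D_k-v_1-\dots-v_k-\Delta).$$

This does not depend on the positions of $G^+$ and $b$. Since $2\Delta\sim K$, some $U$ vanishes exactly when (21) holds. By admissibility, every term with $k<g$ is exponentially small. This includes all of $K_t$.

For $k=g$, all the $\chi$'s lie along the $d\bar v_I$'s, and only neighborhoods of the $2^{2g}$ solutions contribute. The sharply peaked factor in (26) does not depend on the positions of the $b$'s. Their integrals can thus be done first, leaving a smooth function of the $v_I$.

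Near each solution, $U$ is a good coordinate. Its Jacobian is $(-2)^g\det\omega_I(v_J)$, where the $\omega_I$ are the normalized abelian differentials, and this is nonzero because the solution is isolated and its points are distinct. The Gaussian $t^{2g}(\det2Y)^{-1}e^{-\frac\pi2t^2\bar U\cdot Y^{-1}U}$ has unit integral, so

$$\Theta_f\to\sum_{N,\mu}e^{S_N}\,\pi^g\,\delta^{2g}(U)\;d\bar U_1\wedge\dots\wedge d\bar U_g .\tag{27}$$

After the $v$ integrals, the convergence is smooth in the moduli and in a shift of $u$. It therefore also holds for descendants. Up to sign, each solution contributes the integrand at that solution divided by $2^g\det\omega_I(v_J)$.

### C. The Sum over Spin Structures

It remains to identify these contributions with the terms of (22).

The variables of Section II are obtained from exponentials of the RNS bosons by a similarity transformation. Its generator is the contour integral of a weight-one primary current of picture zero.$^{1,15}$ In the limit (27), correlators are meromorphic in the position of any picture-zero operator. So by the residue theorem, this transformation has no effect on them and can be dropped. What remains is a linear change of basis among the six chiral bosons, including $H$, and (4) and (5) are independent of the basis.

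In the RNS basis $\tilde G^+=\eta$, and the loop charges run over the GSO-projected states.$^{1}$ It is enough to consider exponentials, since all other operators arise from their OPE's. Let $\xi$ be inserted at points $x_i$, and $\eta$ at points $y_j$ as well as at the $v_I$. There is one more $x_i$ than $y_j$. Let $u_\phi=\sum q_kz_k-2\Delta$, where the $e^{q_k\phi}(z_k)$ are the $\phi$ exponentials.

The charge of $\gamma=\eta e^\phi$ is $\zeta=-\nu/2$. Decompose

$$N=N'+\delta'e_\phi+\kappa\zeta,$$

where $N'$ contains the charges of $bc$, $\psi^m$ and $H$. Here $\delta'=\frac12(\nu,N)$ is the picture in each loop, and $\kappa\in\mathbb Z^g$. With $\delta''=\mu/2$, the condition $U=0$ reads

$$\sum_Iv_I-\Delta=W+\tau\delta'+\delta'',\qquad W=\sum_ix_i-\sum_jy_j+u_\phi .\tag{28}$$

So the solutions correspond one-to-one to the spin structures $\delta=(\delta',\delta'')$. At such a solution,

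$$e^{S_N}=e^{S_{N'}}\;(-1)^{\kappa\cdot\mu}\;e^{-i\pi\delta'\cdot\tau\delta'-2\pi i\delta'\cdot u_\phi}.$$

Since $N$ is defined modulo $\nu$, only $\kappa$ mod 2 matters, and the GSO condition fixes it in terms of the fermion number of $N'$. The charge $N'$ runs freely over the NS or R sector of each loop, according to $\delta'$. Its sum therefore gives the $bc$ correlator, together with the $\psi^m$ and Calabi-Yau correlators in spin structure $\delta$.

The known superghost correlator$^{21}$ is the product of the prime forms among the $x_i$, $y_j$, $z_k$, the factors $\sigma(z_k)^{-2q_k}$, and

$$Z\;\frac{\prod_j\vartheta[\delta](W-y_j)}{\prod_i\vartheta[\delta](W-x_i)} .$$

By (28), up to a constant phase this last expression is

$$Z\,e^{-i\pi\delta'\cdot\tau\delta'-2\pi i\delta'\cdot u_\phi}\;\frac{\prod_j\vartheta(\sum v_I-y_j-\Delta)}{\prod_i\vartheta(\sum v_I-x_i-\Delta)} .$$

Now substitute the bosonization identity$^{17}$

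$$\vartheta\Big(\sum_Iv_I-y-\Delta\Big)=Z^3\det\omega_I(v_J)\;\frac{\sigma(y)\prod_IE(v_I,y)}{\prod_{I<J}E(v_I,v_J)\prod_I\sigma(v_I)} .$$

The result is $Z^{-2}/\det\omega_I(v_J)$, times the exponential above, times all the prime forms and $\sigma$'s of the $(\xi,\eta,\phi)$ system with the $\eta(v_I)$ included. This is exactly the contribution obtained from (27).

So each solution gives $2^{-g}$ times the RNS correlator for one spin structure, up to a constant phase. The sum over solutions is single-valued when a Ramond operator is carried around any cycle, and these monodromies permute the spin structures transitively. The relative phases are therefore those of the GSO projection. Thus $\Omega_t\to\Omega_{RNS}$, up to an overall phase convention.

Combining this limit with (24) and (25) proves (d):

$$\boxed{\;\Omega(\Phi V_2\cdots V_n)=\Omega_{RNS}+d\Big[\Omega(\Xi\beta V_2\cdots V_n)-\int_{1/2}^\infty dt\,K_t\Big]\;}\tag{29}$$

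In particular, the choices of $\nabla$ and of the distinguished leg affect only total derivatives.

Every top form on a noncompact space is exact, so the nature of the bracket matters. It is a globally defined worldsheet correlator, and all its extra insertions carry zero momentum. It is therefore the Koba-Nielsen factor times an expression polynomial in the momenta and linear in the components of the vertex operators. Equation (29) is thus an integration-by-parts relation of the same kind as the one between two placements of the RNS picture-changing operators.

## V. Possible Applications

The results above concern integrands at smooth surfaces. Like the RNS amplitude, (19) needs an infrared prescription where the surface degenerates. With a cutoff, the two amplitudes differ by the integral of the bracket in (29) over the boundary. This term has not been evaluated, so no claim is made here about finiteness, mass renormalization or vacuum shifts. The one-loop Fayet-Iliopoulos term would be a natural first test, since (18) holds pointwise and any breaking of supersymmetry must appear in a tadpole.

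Only the heterotic string has been treated. For the Type II string, one would use the complex conjugate of (6) for the second chiral boson and add the conjugate of the exponent in (16). Each step above acts on a single chirality, so this should give integrands with manifest N=2 supersymmetry.

Finally, the fermions in (16) have ordinary free-field zero modes, and there is no theta function in a denominator to compensate for missing ones. Zero-mode counting can therefore be applied directly to the integrand at any genus. This may allow the known results for topological amplitudes to be extended to non-renormalization theorems for other terms in the effective action.

## References

(1) Berkovits, N., Nucl. Phys. B431 (1994), p.258, hep-th/9404162.

(2) Berkovits, N. and Vafa, C., Nucl. Phys. B433 (1995), p.123, hep-th/9407190.

(3) Käppeli, J., Theisen, S. and Vanhove, P., hep-th/0607021.

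(4) Berkovits, N. and Vallilo, B.C., hep-th/0110168.

(5) Berkovits, N., JHEP 0409 (2004) 047, hep-th/0406055.

(6) Sen, A., arXiv:1408.0571; Sen, A. and Witten, E., arXiv:1504.00609.

(7) Wang, C. and Yin, X., arXiv:2205.01106.

(8) Mumford, D., *Abelian Varieties* (Oxford, 1970); Beilinson, A. and Drinfeld, V., *Chiral Algebras* (AMS, 2004).

(9) Kudla, S. and Millson, J., Publ. Math. IHES 71 (1990), p.121.

(10) Zwegers, S., *Mock Theta Functions*, arXiv:0807.4834.

(11) Carow-Watamura, U., Ezawa, Z.F., Harada, K., Tezuka, A. and Watamura, S., Phys. Lett. B227 (1989), p.73.

(12) Berkovits, N., Nucl. Phys. B450 (1995), p.90, hep-th/9503099.

(13) Berkovits, N. and Portugal, U.M., arXiv:2412.15343.

(14) Kroyter, M., arXiv:0911.2962.

(15) Berkovits, N., "A New Description of the Superstring", hep-th/9604123.

(16) Antoniadis, I., Gava, E., Narain, K.S. and Taylor, T.R., Nucl. Phys. B413 (1994), p.162, hep-th/9307158.

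(17) Verlinde, E. and Verlinde, H., Nucl. Phys. B288 (1987), p.357.

(18) Li, S. and Zhou, J., arXiv:2008.07503; Gui, Z. and Li, S., arXiv:2112.14572.

(19) Zwiebach, B., Nucl. Phys. B390 (1993), p.33, hep-th/9206084.

(20) Berkovits, N. and Zwiebach, B., Nucl. Phys. B523 (1998), p.311, hep-th/9711087.

(21) Verlinde, E. and Verlinde, H., Phys. Lett. B192 (1987), p.95.
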